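# Win-Stay Lose-Shift Is Exponentially Slow on Every Tree of Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on the vertices of a graph play the prisoner's dilemma with their neighbors and update their actions by the win-stay lose-shift rule. Mossel and Roch found one family of trees, the caterpillars of large degree, on which reaching the all-cooperate state takes exponential time. They asked whether this happens on every tree whose internal vertices have large degree. We prove that it does, with no restriction on the shape of the tree or its maximum degree. We also identify the rate: on a tree with $n$ vertices and internal degrees at least $d$, the time is $2^{(1\pm O(\log d/d))n}$ with high probability.

## 1 Introduction

Place an agent at each vertex of a finite connected graph, and let neighbors meet at random times to play the prisoner's dilemma. Under the win-stay lose-shift rule [NS93], an agent repeats an action that earned one of the two high payoffs and abandons an action that did not. Eventually everybody cooperates. The wait, however, may be short or exponentially long, depending on the graph [Ki95, DG+02].

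Trees have very small cuts, so one might expect them to be fast. Mossel and Roch [MR07] showed that caterpillars of large degree are slow, and asked whether all trees of large internal degree are. In this paper we answer their question affirmatively. We also show that, as the degrees grow, the exponential rate ceases to depend on the tree: each vertex contributes a factor of 2.

The dynamics is not monotone, so one cannot pass from a tree to a convenient subtree. Moreover, a general tree may have vertices of enormous degree and vertices far from every leaf. We deal with the first difficulty by comparing the dynamics with a contact process, at the level of generators. We deal with the second by building a Lyapunov function for that contact process along a recursive splitting of the tree.

### 1.1 Definitions and Previous Work

Let $G=(V,E)$ have $n$ vertices. Write $1$ for *defect* and $0$ for *cooperate*. Each edge carries an independent Poisson clock of rate one. When the clock of $uv$ rings, both actions $y_u,y_v$ are replaced by $y_u+y_v \pmod 2$. Thus a defector converts a cooperator, and two defectors both become cooperators. We call this chain IPD and denote it by $(Y_t)_{t\ge0}$. Let $T_{\mathbf C}$ be the time at which it reaches the absorbing state $\mathbf 0$. Unless stated otherwise, $Y_0$ is the all-defect state $\mathbf 1$.

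A vertex of a tree is *internal* if it is not a leaf. Our trees have $n\ge3$ vertices, of which $I$ are internal. If all internal degrees are at least $d$, then summing degrees gives $I\le n/(d-1)\le 2n/d$.

**Theorem 1 ([DG+02]).** *With high probability, IPD is absorbed after $O(n\log n)$ updates on the cycle, and needs exponentially many updates on the complete graph.*

**Theorem 2 ([MR07]).** *There are constants $d$ and $\rho>1$ with the following property. On the tree whose internal vertices form a path and all have degree $d$, we have $T_{\mathbf C}=\Omega(\rho^n)$ with high probability.*

The proof of Theorem 2 uses oriented percolation along the path, and gives a base $\rho$ of about $2^{1/2000}$. Later papers studied adversarial schedules [IMR08] and randomized variants of the rule on the cycle [DM11]. We know of no improvement of Theorem 2.

For the ordinary contact process with infection rate above the critical rate of $\mathbb Z$, exponential survival is known on all trees of bounded degree [MMVY16]. Without a degree bound, Schapira and Valesin [SV17] proved a lower bound $\exp(cn/\log^{1+\varepsilon}n)$. These results do not apply to the contact process that arises here, whose internal vertices recover faster than they infect.

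### 1.2 Our Results

Our main theorem settles the first open question of [MR07].

**Theorem 3.** *There are absolute constants $C$ and $d_0$ such that the following holds for all $d\ge d_0$. If $G$ is a tree on $n$ vertices whose internal vertices all have degree at least $d$, then for all $t\ge0$,*
$$\mathbb P[T_{\mathbf C}\le t]\le(1+t)\,2^{-(1-\eta)n},\qquad\text{where }\eta=\frac{C\log d}{d}.$$

The proof occupies Section 2. In Section 3 we show that the base 2 cannot be improved on any of these trees.

**Theorem 4.** *On every tree, and from every initial state,*
$$\mathbb E[T_{\mathbf C}]\le 2^n\Big(e+\frac{en}{3I}\Big)^{6I}.$$

The right side increases with $I$. For $I\le 2n/d$ it is therefore at most $2^{(1+\eta)n}$, after enlarging $C$. Enlarge $d_0$ so that $\eta\le1/2$. Markov's inequality then gives the following.

**Corollary 1.** *In the setting of Theorem 3, with probability at least $1-3\cdot2^{-\eta n}$,*
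$$2^{(1-2\eta)n}\le T_{\mathbf C}\le2^{(1+2\eta)n}.$$

Our value of $d_0$ is very large. We do not determine the least degree that forces slow convergence.

## 2 Win-Stay Lose-Shift on Trees

The proof of Theorem 3 has three steps.

1. **Stars.** While a vertex defects, its leaves evolve as an Ehrenfest urn. We construct a test function expressing that a group of $k$ leaves loses all its defectors at rate about $2^{-k}$. Using stars as stores of defection is the starting point of [MR07].

2. **Comparison with a Contact Process.** We contract each group of leaves to a single vertex. Products of the test functions satisfy a one-sided duality with a contact process on the contracted tree. Product duality functions go back to [SL95], and duality inequalities are used, for instance, in [AS05].

3. **Recursive Splitting.** We remove a central vertex and show that the lifetimes of the remaining parts multiply, up to a correction. This strategy comes from [CMMV14, SV17]. In [SV17] the correction for each part is polynomial in the size of the whole tree. Here it depends only on the size of that part, which is what allows unbounded degrees and a sharp exponent. As in Holley and Liggett [HL78], the Lyapunov function is an average over a random test set.

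### 2.1 Star

Consider $k$ leaves with a common neighbor, and let $j$ be the number of them that defect. If the neighbor cooperates, no ring changes $j$. If it defects, $j$ moves according to the Ehrenfest generator
$$\mathcal Ef(j)=(k-j)\big(f(j+1)-f(j)\big)+j\big(f(j-1)-f(j)\big).$$

**Lemma 1 (Test Function on Stars).** *Let $k\ge3$ and $r_k=6k^22^{-k}$. There is a decreasing function $\psi=\psi_k:\{0,\dots,k\}\to(0,1]$ with $\psi(0)=1$ such that*
$$\mathcal E\psi\le r_k-\psi,\qquad j\,\psi(j-1)\le r_k+k\,\psi(j)\quad(j\ge1),\qquad \psi(k)\le r_k. \tag{1}$$

**Proof:** The urn started from $j$ is at $0$ at time $s$ with probability
$$p_s(j)=2^{-k}(1+e^{-2s})^{k-j}(1-e^{-2s})^j .$$
This is decreasing in $j$, and $\mathcal Ep_s=\partial_sp_s$. Put $s_0=\frac12\log k$ and
$$\psi(j)=\frac1N\int_0^{s_0}e^sp_s(j)\,ds,$$
where $N$ is chosen so that $\psi(0)=1$. Since $p_s(0)\ge e^{-ks}$ and $s_0\ge1/k$, we have $N\ge1/(2k)$. Also $p_{s_0}\le 2^{-k}(1+1/k)^k\le e2^{-k}$. Integration by parts gives
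$$\mathcal E\psi=\frac{\sqrt k\,p_{s_0}-p_0}{N}-\psi\le r_k-\psi .$$
The second inequality in (1) follows from $j\psi(j-1)\le\mathcal E\psi(j)+k\psi(j)$. The third follows from $\mathcal E\psi(k)\ge0$. ∎

### 2.2 Comparison with a Contact Process

Let $G$ be as in Theorem 3, with $d$ large, and put $K=\lfloor d/4\rfloor$. If an internal vertex is adjacent to $\ell\ge K$ leaves, partition them into $\lfloor \ell/K\rfloor$ *groups*, with sizes in $[K,2K)$. If $\ell<K$, leave them ungrouped.

A vertex with ungrouped leaves has more than $3K$ internal neighbors, and the internal vertices span $I-1$ edges. So at most $I$ leaves are ungrouped, and
$$\sum_g|g|\ge n-2I, \tag{2}$$
where the sum runs over the groups.

Let $\mathbb T$ be the tree obtained from $G$ by deleting the ungrouped leaves and replacing each group by a single leaf. We write $\deg$ for degrees in $\mathbb T$, and $d_v$ for degrees in $G$. For internal $v$,
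$$\deg v\ge\lfloor d_v/K\rfloor\ge4,\qquad d_v\le2K\deg v. \tag{3}$$

Let $\xi_t\subseteq\mathbb T$ be the following contact process. An infected vertex $i$ infects each neighbor at rate $1$ and recovers at rate $\delta_i$, where
$$\delta_v=B\deg v\quad(v\text{ internal}),\qquad \delta_g=\varepsilon_g\quad(g\text{ a leaf}). \tag{4}$$
Here we take $B=2d$ and $\varepsilon_g=4r_{|g|}$, which is at most $1$ for large $d$. Let $\tau$ be the extinction time.

**Lemma 2 (Domination).** *If $\xi_0=\mathbb T$, then $\mathbb P[T_{\mathbf C}\le2t]\le\mathbb P[\tau\le t+1]$ for all $t\ge0$.*

**Proof:** For an internal vertex $v$, put $\phi_v(y)=2^{-y_v}$. For a group $g$ containing $j$ defectors, put $\phi_g(y)=\psi_{|g|}(j)$. For $R\subseteq\mathbb T$, let
$$H(y,R)=\prod_{i\in R}\phi_i(y).$$
Let $\mathcal G$ be the generator of IPD, acting on $y$. Let $\mathcal L$ be that of the contact process, acting on $R$. We claim that
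$$2\,\mathcal GH\le\mathcal LH. \tag{5}$$

Including the infections aimed at vertices already in $R$ only adds nonpositive terms, so
$$\frac{\mathcal LH}{H}\ge\sum_{i\in R}c_i,\qquad c_i=\delta_i\Big(\frac1{\phi_i}-1\Big)-\sum_{i'\sim i}(1-\phi_{i'}).$$
On the other side, $\mathcal GH/H$ is the sum over the edges of $G$ of the relative change in $H$ caused by a ring. We bound these changes by charges assigned to the elements of $R$.

- An edge with exactly one defecting endpoint changes only its other endpoint. If that endpoint is an internal vertex in $R$, charge it $-1/2$. If it is a leaf in a group $g\in R$ with $j$ defectors, charge $\psi(j+1)/\psi(j)-1$ to $g$. Otherwise $H$ does not change.
- An edge joining two defecting internal vertices contributes $0$, $1$ or $3$. Charge $3/2$ to each of its endpoints in $R$.
- An edge joining a defecting internal vertex $z$ to a defecting leaf that lies in no group of $R$ contributes $\mathbb 1_{z\in R}$. Charge this to $z$.
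- Suppose that $z$ defects and that $g\in R$ is a group at $z$, of size $k$ and with $j\ge1$ defectors. The $j$ corresponding edges contribute
$$j\Big(\frac{\psi(j-1)}{\psi(j)}-1\Big)+\mathbb 1_{z\in R}\,\frac{j\,\psi(j-1)}{\psi(j)} .$$
Charge the first term to $g$. By (1), the second is covered by charging $r_k/\psi(j)$ to $g$, and $k$ to $z$ if $z\in R$.

Let $e_i$ be the total charge of $i\in R$. It suffices to check that $2e_i\le c_i$. There are four cases.

1. *$i=v$ is internal and cooperates.* Then $-2e_v$ is the number of defecting neighbors of $v$ in $G$. This is at least $\sum_{i'\sim v}(1-\phi_{i'})=-c_v$.
2. *$i=v$ is internal and defects.* By (3), $2e_v\le3d_v\le6K\deg v\le(B-1)\deg v\le c_v$.
3. *$i=g$ is a group whose neighbor cooperates.* Then $e_g=0\le c_g$.
4. *$i=g$ is a group of size $k$ whose neighbor defects.* By (1), $e_g\le(\mathcal E\psi+r_k)/\psi\le2r_k/\psi-1$. On the other hand, $c_g=4r_k/\psi-\varepsilon_g-\frac12\ge 4r_k/\psi-2$.

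This proves (5).

Take $Y$ and $\xi$ independent. By (5), the function $s\mapsto\mathbb E\,H(Y_{2s},\xi_{t-s})$ is nonincreasing on $[0,t]$. Since $H(\mathbf 0,\cdot)=1$,
$$\mathbb P[T_{\mathbf C}\le2t]\le\mathbb E\,H(Y_{2t},\mathbb T)\le\mathbb E\,H(\mathbf 1,\xi_t).$$

Now start the contact process from a set $R$. It is extinct at time $1$ if every $i\in R$ recovers before time $1$ and before attempting any infection. These events are independent, and the one at $i$ has probability at least $(1-e^{-1})\delta_i/(\delta_i+\deg i)$. This is at least $1/2$ for an internal vertex and at least $r_{|g|}$ for a group. In both cases it is at least $\phi_i(\mathbf 1)$. Hence $H(\mathbf 1,R)\le\mathbb P_R[\tau\le1]$, and the Markov property at time $t$ completes the proof. ∎

### 2.3 Splitting the Tree

It remains to bound the extinction time of the contact process. The following statement makes no reference to $G$.

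**Proposition 1 (Contact Process on Trees).** *Let $\mathbb T$ be a finite tree with at least one internal vertex, and with all internal degrees at least $4$. Consider the contact process with rates (4), where $B\ge8$ and $0<\varepsilon_g\le B^{-10^6}$. If $\xi_0=\mathbb T$, then*
$$\mathbb P[\tau\le t]\le(1+t)\prod_{g\ \mathrm{leaf}}\big(B^{10^6}\varepsilon_g\big).$$

The numerical exponents below are explicit for ease of checking, and are not optimized.

The process *on* a set $U\subseteq\mathbb T$ is obtained by suppressing all infections of vertices outside $U$, keeping the recovery rates (4). We use two standard consequences of the graphical construction [Li99]. First, this process is increasing in $U$ and in its initial state. Second, the process started from $A$ is the union of the processes started from the points of $A$.

A *piece* is a connected set $U\subseteq\mathbb T$ with at most two *boundary edges*, that is, edges to its complement. If $|U|=m$, then $\sum_{v\in U}\deg v\le2m$. Since internal degrees are at least $4$, at least $2m/3$ of the vertices of $U$ are leaves of $\mathbb T$. In particular, a piece with one vertex is a leaf.

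Put $w(U)=3m/2$ if $U$ has two boundary edges, and $w(U)=m$ otherwise. The next lemma is a variant of the usual centroid decomposition.

**Lemma 3 (Splitting).** *Every piece $U$ with $m\ge2$ vertices contains an internal vertex $z$ such that each component $U'$ of $U\setminus\{z\}$ is a piece with $w(U')\le\frac34w(U)$.*

**Proof:** Such a piece contains an internal vertex, so $m\ge3$. Recall that a tree with masses on its vertices has a vertex whose removal leaves components of at most half the total mass.

Suppose first that $U$ has at most one boundary edge, and use unit masses. Each component has at most $m/2$ vertices and at most two boundary edges. So $w(U')\le3m/4$.

If $U$ has two boundary edges, add an extra mass $m$ at the inner endpoint of each. Every component then has mass at most $3m/2$, so it inherits at most one of these edges. If it inherits one, it has at most $m/2$ vertices, and $w(U')\le3m/4$. If it inherits none, then $w(U')\le m=\frac23w(U)$.

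In both cases, removing a leaf of $\mathbb T$ would leave more than half the mass in one component. So $z$ is internal. ∎

Apply Lemma 3 repeatedly, starting from $\mathbb T$, and call the resulting pieces *blocks*. The components into which a block is split are its *children*. For a block $U$ with $m$ vertices, define
$$\Lambda_U=B^{\sqrt{w(U)}},\qquad\gamma_U=\Lambda_U^{-10^4},\qquad t_U=B^{20000m},\qquad \mu_U=\prod_{g\in U}\varepsilon_g\prod_{U'\subsetneq U}\Lambda_{U'}^{22000}.$$
The first product is over leaves of $\mathbb T$, and the second is over blocks. Note that $\Lambda_U\ge\max(B,m)$ and $1/\gamma_U\le t_U$. A child $U'$ of $U$ satisfies $\Lambda_{U'}\le\Lambda_U^{7/8}$.

The blocks $U'\subseteq U$ with $(4/3)^i\le w(U')<(4/3)^{i+1}$ are disjoint, so there are at most $\frac32m(3/4)^i$ of them. Summing over $i\ge0$ gives $\sum_{U'}\sqrt{w(U')}\le13m$. This is at most $20$ times the number of leaves in $U$. Therefore
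$$\mu_U\le\prod_{g\in U}\big(B^{440000}\varepsilon_g\big)\le B^{-300000m},\qquad\text{and so}\qquad \mu_U\big(1/\gamma_U+t_U\big)\le\Lambda_U^{-48}. \tag{6}$$

We also need two crude estimates. Suppose that $v\in U$ is infected. A prescribed clock of rate one rings within a unit of time, and before $v$ recovers, with probability at least
$$\frac{1-e^{-1}}{1+\delta_v}\ge\frac1{4B\deg v}\ge\frac1{8Bm}\ge\Lambda_U^{-3}. \tag{7}$$
Next, take a simple path whose vertices, except possibly the last, lie in $U$. The average degree in $U$ is at most $2$. So, by the inequality of arithmetic and geometric means, an infection at the start of the path travels to its end with probability at least
$$\prod_{v\in U}(4B\deg v)^{-1}\ge(8B)^{-m}\ge B^{-2m}. \tag{8}$$

We prove by induction that the process on every block $U$, with generator $\mathcal L_U$, has the following three properties.

- **(P1) Drift.** There is a decreasing function $a:2^U\to[0,1]$ with $a(\emptyset)=1$ such that, for all $A\ne\emptyset$,
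$$a(A)\le1-\gamma_U\qquad\text{and}\qquad\mathcal L_Ua(A)\le\mu_U-\gamma_Ua(A).$$
- **(P2) Survival.** For every $y\in U$, we have $\mathbb P_y[\tau>t_U]\ge\Lambda_U^{-48}$.
- **(P3) Spreading.** For all $x,y\in U$, the process started from $y$ infects $x$ at some time in $[0,\Lambda_U^{1000}]$ with probability at least $\Lambda_U^{-49}$.

If $U=\{g\}$ is a leaf, then (P1) holds with $a(A)=\mathbb 1_{A=\emptyset}$. Property (P2) holds because $e^{-\varepsilon_gt_U}\ge1/2$, and (P3) is trivial.

**Lemma 4 (Consequences of the Drift).** *If $U$ satisfies (P1), then for all $A\subseteq U$ and $0\le s\le t$,*
$$\mathbb P_U[\tau\le t]\le\mu_U(1/\gamma_U+t), \tag{9}$$
$$\mathbb P_A[s<\tau\le t]\le e^{-\gamma_Us}+\mu_U(1/\gamma_U+t). \tag{10}$$

**Proof:** We drop the subscript $U$. Since $\mathcal La\le\mu$ everywhere,
$$\mathbb P_A[\tau\le t]\le\mathbb E_A\,a(\xi_t)\le a(A)+\mu t .$$
As $a$ is decreasing, $\mathcal La(U)\ge0$. Hence $a(U)\le\mu/\gamma$, which gives (9).

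The function $\tilde a(A)=a(A)\mathbb 1_{A\neq\emptyset}$ satisfies $\mathcal L\tilde a\le\mu-\gamma\tilde a$ everywhere. So $\mathbb E_A\,\tilde a(\xi_s)\le e^{-\gamma s}+\mu/\gamma$. The Markov property at time $s$ now gives (10). ∎

### 2.4 Merging the Children

Fix a block $U$ with $m\ge2$ vertices, split at $z$ into children $U_1,\dots,U_q$. Let $x_j$ be the neighbor of $z$ in $U_j$, and let $D=\deg z$. Then $D/2\le D-2\le q\le D$. We write $\Lambda=\Lambda_U$, and use the subscript $j$ for quantities attached to $U_j$.

**Lemma 5 (Merging).** *If all children of $U$ satisfy (P1) and (P3), then $U$ satisfies (P1).*

**Proof:** For a state $A\subseteq U$, put
$$\zeta=\mathbb 1_{z\in A},\qquad\chi_j=\mathbb 1_{A\cap U_j\ne\emptyset},\qquad\sigma_j=\mathbb 1_{x_j\in A}.$$
Functions attached to $U_j$ are evaluated at $A\cap U_j$. Let $a_j$ be the function given by (P1).

**Step 1: Signals.** Run the process on $U_j$ together with an independent clock of rate one. Let $b_j$ be the probability, as a function of the initial state, that this clock rings while $x_j$ is infected, before an independent exponential time of rate $\alpha_j=\Lambda_j^{-1000}$. Then $b_j$ is increasing and $b_j(\emptyset)=0$. Conditioning on the first event gives
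$$\mathcal L_jb_j=\alpha_jb_j-\sigma_j(1-b_j).$$

The exponential time exceeds $1/\alpha_j+1$ with probability at least $e^{-2}\ge\Lambda_j^{-1}$. So (P3) and (7) give $b_j\ge\Lambda_j^{-53}\chi_j$. Setting $\theta_j=\Lambda_j^{-1053}$, we obtain $b_j\ge\alpha_jb_j\ge\theta_j\chi_j$. Consequently, for $0\le\beta\le1$,
$$\mathcal L_j(1-\beta b_j)\le\beta(\sigma_j-\theta_j\chi_j)(1-\beta b_j). \tag{11}$$

**Step 2: One test set.** For nonempty $S\subseteq\{1,\dots,q\}$, put
$$\gamma(S)=\sum_{j\in S}\gamma_j,\qquad\beta_S=\frac{\gamma(S)}{4BD}\le\frac1{32},\qquad F_S=(1-\beta_S\zeta)\prod_{j\in S}a_j\prod_{i\notin S}(1-\beta_Sb_i).$$
This function is decreasing and equals $1$ at $\emptyset$. For $j\in S$, let $F_S^j$ be the same product with the factor $a_j$ omitted.

Each transition changes at most one factor of $F_S$. The contributions to $\mathcal L_UF_S$ are as follows.

- Transitions inside $U_j$, for $j\in S$, contribute at most $\chi_j(\mu_jF_S^j-\gamma_jF_S)$.
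- Transitions inside $U_i$, for $i\notin S$, contribute at most $\beta_S(\sigma_i-\theta_i\chi_i)F_S$, by (11).
- Infections from $z$ cannot increase $F_S$. Those into an empty child $U_j$ with $j\in S$ multiply it by at most $1-\gamma_j$. Together they contribute at most $-\zeta\sum_{j\in S}(1-\chi_j)\gamma_jF_S$.
- Infections of $z$ contribute $-(1-\zeta)\beta_S\sum_{i=1}^q\sigma_iF_S$.
- The recovery of $z$ contributes $\zeta BD\beta_SF_S/(1-\beta_S)$.

If $\zeta=0$, the fourth item absorbs the terms $\beta_S\sigma_iF_S$ of the second. If $\zeta=1$, the first and third items provide $-\gamma(S)F_S$. In that case the terms $\beta_S\sigma_iF_S$ and the fifth item add up to at most
$$\beta_S\Big(D+\frac{BD}{1-\beta_S}\Big)F_S\le\tfrac12\gamma(S)F_S .$$
In both cases,
$$\mathcal L_UF_S\le-\Big[\tfrac12\sum_{j\in S}\gamma_j\max(\chi_j,\zeta)+\beta_S\sum_{i\notin S}\theta_i\chi_i\Big]F_S+\sum_{j\in S}\chi_j\mu_jF_S^j. \tag{12}$$
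Since $\beta_S$ increases with $S$, we also have, for nonempty $S$ and $j\notin S$,
$$F^j_{S\cup\{j\}}\le\frac{F_S}{1-\beta_Sb_j}\le2F_S. \tag{13}$$

**Step 3: Averaging over test sets.** We choose weights so that the error caused by $j$ in the test $S\cup\{j\}$ is paid for by the gain from $j$ in the test $S$. Let $\Gamma_r(S)$ be the sum of the $r$ smallest numbers among $(\gamma_j)_{j\in S}$. Define
$$W(S)=\prod_{r=1}^{|S|-1}\Gamma_r(S)\prod_{j\in S}\frac{\theta_j}{16BD\mu_j},\qquad Z=\sum_{S\ne\emptyset}W(S),\qquad a=\frac1Z\sum_{S\ne\emptyset}W(S)F_S .$$
We have $\Gamma_r(S\cup\{j\})\le\Gamma_r(S)$ for $r\le|S|$, and $\Gamma_{|S|}(S)=\gamma(S)$. Therefore, for nonempty $S$ and $j\notin S$,
$$\mu_jW(S\cup\{j\})\le\tfrac14\beta_S\theta_jW(S). \tag{14}$$

Multiply (12) by $W(S)$ and sum over $S$. By (13) and (14), the error terms from sets of size at least two use up at most half of the terms $\beta_S\theta_i\chi_iW(S)F_S$. The error terms from singletons total at most $\sum_j\theta_j/(16BD)\le1$. Thus
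$$\mathcal L_Ua\le\frac1Z-\frac1{2Z}\sum_{S\ne\emptyset}W(S)\Big[\sum_{j\in S}\gamma_j\max(\chi_j,\zeta)+\beta_S\sum_{i\notin S}\theta_i\chi_i\Big]F_S .$$

Now $\gamma_j\ge\Lambda^{-8750}$ and $\theta_i\ge\Lambda^{-1053}$, and (7) gives $\beta_S\ge\Lambda^{-8753}$. If $A\ne\emptyset$, then $\zeta=1$ or some $\chi_j=1$. So every bracket is at least $\Lambda^{-9806}\ge2\gamma_U$. For the same reason, some factor of each $F_S$ is at most $1-\Lambda^{-9806}$. Hence, on nonempty states,
$$a\le1-\gamma_U\qquad\text{and}\qquad\mathcal L_Ua\le1/Z-\gamma_Ua.$$

**Step 4: The normalization.** It remains to show that $1/Z\le\mu_U$. Order the children so that $\gamma_1\le\dots\le\gamma_q$, and take $S=\{1,\dots,q\}$. Then $\Gamma_r(S)\ge\frac r2\gamma_{\lceil r/2\rceil}$. Each index occurs at most twice as $\lceil r/2\rceil$, and $\gamma_j\le1$, so
$$\prod_{r=1}^{q-1}\Gamma_r(S)\ge(q-1)!\,2^{-q}\prod_{j=1}^q\gamma_j^2 .$$
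Moreover $(q-1)!\ge(q/2e)^q\ge(D/11)^q$. This factorial cancels the powers of $D$ in $W(S)$, and we get
$$Z\ge W(S)\ge\prod_{j=1}^q\frac{\gamma_j^2\theta_j}{352B\mu_j}\ge\prod_{j=1}^q\frac1{\mu_j\Lambda_j^{22000}}=\frac1{\mu_U}.$$
∎

### 2.5 Survival and Spreading

We keep the notation of Section 2.4.

**Lemma 6 (Survival).** *If $U$ satisfies (P1) and its children satisfy (P2), then $U$ satisfies (P2).*

**Proof:** Put $s=B^{20000\sqrt m}$. We first show that
$$\mathbb P_y[\tau>s]\ge\Lambda^{-47}\qquad\text{for all }y\in U. \tag{15}$$
Call a child *large* if it has at least $\sqrt m$ vertices, and *small* otherwise. By (8), the infection travels between any two vertices of a small child, or from any of its vertices to $z$, with probability at least $\Lambda^{-2}$. By (7), it passes from $z$ to a given $x_j$ with probability at least $\Lambda^{-3}$.

Suppose that there is a large child. From $y$, the infection reaches some large child $U_j$ with probability at least $\Lambda^{-5}$. Since $t_j\ge s$, it then survives there for time $s$ with probability at least $\Lambda_j^{-48}\ge\Lambda^{-42}$. This gives (15).

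Suppose instead that all children are small. Then the infection reaches any given vertex of $U$ with probability at least $\Lambda^{-7}$. By (9) and (6), $\mathbb P_U[\tau>s]\ge1/2$. By additivity, some $x\in U$ satisfies $\mathbb P_x[\tau>s]\ge1/(2m)\ge\Lambda^{-2}$. This again gives (15).

Finally, $\sqrt m\ge0.8\sqrt{w(U)}$ implies $\gamma_Us\ge\Lambda^{6000}$. So (10) and (6) give $\mathbb P_y[s<\tau\le t_U]\le2\Lambda^{-48}$. Subtracting this from (15), and using $\Lambda\ge8$, proves (P2). ∎

**Lemma 7 (Spreading).** *If $U$ satisfies (P2) and its children satisfy (P3), then $U$ satisfies (P3).*

**Proof:** Fix $x\in U$. From any nonempty state, the infection can reach $x$ in at most four stages:

1. from an infected vertex of a child $U_i$ to $x_i$;
2. from $x_i$ to $z$;
3. from $z$ to $x_j$, where $U_j$ is the child containing $x$;
4. from $x_j$ to $x$.

Some stages are omitted if the source or the target is $z$. Apply (P3) to the first and last stages, and (7) to the other two. All stages succeed within time $2\Lambda^{875}+2\le\Lambda^{876}$ with probability at least $\Lambda^{-104}$.

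The interval $[0,\Lambda^{1000}]$ contains at least $\Lambda^{123}$ consecutive periods of length $\Lambda^{876}$. By the Markov property, the probability of surviving this whole interval without infecting $x$ is at most $\exp(-\Lambda^{19})\le\Lambda^{-49}$. Since $t_U\ge\Lambda^{1000}$, the probability of surviving it from $y$ is at least $\Lambda^{-48}$, by (P2). The difference is at least $\Lambda^{-49}$. ∎

**Proof of Proposition 1:** By Lemmas 5, 6 and 7, applied in this order at each step of the induction, every block satisfies (P1)–(P3). Apply (9) to $U=\mathbb T$. If $\mathbb T$ has $L$ leaves, then $1/\gamma_{\mathbb T}\le t_{\mathbb T}\le B^{30000L}$. The first bound in (6) completes the proof. ∎

**Proof of Theorem 3:** Return to the setting of Section 2.2, where $B=2d$. Every group satisfies $K\le|g|<d/2$, so $\varepsilon_g\le B^32^{-|g|}$. For $d\ge d_0$ this is at most $B^{-10^6}$. By (3), Proposition 1 applies.

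There are at most $n/K\le5n/d$ groups. Lemma 2 and (2) therefore give
$$\mathbb P[T_{\mathbf C}\le t]\le\Big(2+\frac t2\Big)\,2^{-n+2I}\,(2d)^{5(10^6+3)n/d}.$$
Since $I\le2n/d$ and $n>d$, the right side is at most $(1+t)2^{-(1-\eta)n}$ for a suitable absolute constant $C$. ∎

## 3 A Matching Upper Bound

To prove Theorem 4, we cover the tree by disjoint stars and ask each star to reach cooperation before it is disturbed. This calls for a Laplace transform estimate.

**Lemma 8 (Absorption on Stars).** *Let $T$ be the absorption time of IPD on a star with $k\ge1$ leaves. For every initial state and every integer $\lambda\ge1$,*
$$\mathbb E\,e^{-\lambda T}\ge2^{-k}Q^{-2\lambda},\qquad\text{where }Q=e(1+k/\lambda).$$

**Proof:** Describe the state by $(c,j)$, where $c$ is the action of the center and $j$ is the number of defecting leaves. The transitions are:

- $(1,j)\to(1,j+1)$ at rate $k-j$;
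- $(1,j)\to(0,j-1)$ at rate $j$;
- $(0,j)\to(1,j)$ at rate $j$.

Put $\pi_j=\prod_{i=1}^j\frac i{i+\lambda}$, with $\pi_0=1$, and
$$h_j=\max_{0\le x\le1}2^{-k}x^\lambda(1+x)^{k-j}(1-x)^j .$$
Define
$$f(0,j)=\pi_jh_j,\qquad f(1,j)=\pi_{j-1}h_j\quad(j\ge1),\qquad f(1,0)=\frac k{k+\lambda}h_1 .$$
Then $f(0,0)=1$. We claim that $\mathcal Gf\ge\lambda f$ at all other states. Equality holds at $(1,0)$, and at $(0,j)$ for $j\ge1$.

Consider $(1,j)$ with $j\ge1$. The maximum defining $h_j$ is attained at some $x\in(0,1)$, where
$$\frac\lambda x+\frac{k-j}{1+x}=\frac j{1-x}.$$
With $u=(1-x)/(1+x)$, this equation gives
$$(k-j)u+\frac ju-k=2\lambda\qquad\text{and}\qquad(k-j)u\le j .$$
Using the same $x$ in the neighboring maxima gives $h_{j-1}\ge h_j/u$ and, if $j<k$, $h_{j+1}\ge uh_j$. Hence
$$\frac{\mathcal Gf(1,j)}{f(1,j)}\ge(k-j)u\,\frac j{j+\lambda}+\frac ju-k=2\lambda-\frac{\lambda(k-j)u}{j+\lambda}\ge\lambda .$$

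This proves the claim. It follows that $e^{-\lambda(t\wedge T)}f(Y_{t\wedge T})$ is a bounded submartingale, so $\mathbb E\,e^{-\lambda T}\ge\min f$.

Taking $x=\lambda/(k+\lambda)$ shows that $h_j\ge2^{-k}x^\lambda(1-x)^k\ge2^{-k}Q^{-\lambda}$. Finally,
$$\min f\ge\pi_k\min_jh_j\qquad\text{and}\qquad\pi_k=\binom{k+\lambda}{\lambda}^{-1}\ge Q^{-\lambda}.$$
∎

**Proof of Theorem 4:** Choose an inclusion-minimal set of edges covering all vertices of $G$. It contains no path of three edges, so its components are stars. It contains every edge at a leaf, so at most $I-1$ edges are omitted. Consequently there are at most $I$ stars.

Let the $i$th star have $k_i$ leaves, and let $\lambda_i$ be one plus the number of omitted edges that meet it. Then $\sum_ik_i\le n$ and $M:=\sum_i\lambda_i\le3I$.

Let $T_i$ be the absorption time of the $i$th star when only its own clocks are used. These times are independent. Suppose that each omitted edge, joining stars $i$ and $j$, is silent until time $\max(T_i,T_j)$. Then its later rings have no effect, and $T_{\mathbf C}=\max_iT_i$. Given the clocks of the stars, this event has probability at least $\prod_ie^{-(\lambda_i-1)T_i}$.

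So, from every initial state, Lemma 8 gives
$$\mathbb E\,e^{-T_{\mathbf C}}\ge\prod_i\mathbb E\,e^{-\lambda_iT_i}\ge2^{-n}\prod_i\Big(e+\frac{ek_i}{\lambda_i}\Big)^{-2\lambda_i}\ge2^{-n}\Big(e+\frac{en}M\Big)^{-2M}\ge\kappa,$$
where $\kappa=2^{-n}\big(e+en/(3I)\big)^{-6I}$. The third inequality is Jensen's. The fourth holds because $M\log(e+en/M)$ increases with $M$.

In other words, from every state, the chain is absorbed before an independent exponential time of mean one with probability at least $\kappa$. Let $T^*$ be the largest expected absorption time over all initial states. It is finite, and restarting at the exponential time gives $T^*\le1+(1-\kappa)T^*$. Hence $T^*\le1/\kappa$. ∎

## 4 Concluding Remarks

Some hypothesis on the degrees is needed, since the cycle is fast, but our methods do not locate the boundary. Three questions remain open.

1. What is the least $d$ for which every tree with internal degrees at least $d$ is exponentially slow? In particular, is $d=3$ enough?
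2. Is $T_{\mathbf C}=2^{n-o(n)}$ on every tree with $o(n)$ internal vertices? Theorem 4 gives the upper bound. Our lower bound uses the fact that every piece is rich in leaves.
3. Is every connected graph of sufficiently large minimum degree exponentially slow? Lemma 2 relies on leaves, so a different comparison would be needed.
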